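\documentclass[a4paper,prx,aps,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage[utf8]{inputenc}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title{Open cavity with a buried mirror as a vibration-tolerant quantum optics platform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cryocooler vibrations limit the light-matter coupling in tunable open cavities, and have so far been countered mainly by mechanical means. Here, we show theoretically that their effect can be reduced by an order of magnitude or more through the design of the sample. The emitter is covered with a few Bragg pairs, and the gap to an ordinary spherical micromirror is tuned to a resonance of the first radial Laguerre-Gauss mode. Within paraxial optics, the resulting mode is exactly Gaussian in the sample. It behaves like the mode of a conventional cavity of equal waist whose length fluctuations are divided by a factor $S$, which can reach the ratio of the Rayleigh range to the thickness of the mode in the sample. For standard coatings and a mirror radius of $14~\mu$m we obtain $S=10.6$. This turns the $89$~pm measured by Vadia \textit{et al.} into an equivalent $8.4$~pm, and the best reported three-axis value of $4.2$~pm into $0.40$~pm. We also prove a sum rule that limits the vibration-averaged Purcell factor for any passive mirror coupled through propagating waves. Our design reaches $86\%$ of this limit for its sample. The price is a narrower spectral tuning range.
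\end{abstract}
\maketitle

\section{INTRODUCTION}
Quantum dots, color centers, rare-earth ions and atomically thin semiconductors become efficient photonic interfaces when they are placed in a resonator. Their positions and transition frequencies vary across a sample, which favors resonators that can be adjusted in situ. The open Fabry-P\'erot cavity, in which a concave micromirror faces a planar mirror carrying the emitters, serves this purpose well \cite{Hunger2010}.

The two mirrors of such a cavity also move when they should not, above all in a closed-cycle cryostat. At wavelength $\lambda$ and finesse $\mathcal F$, the resonance has a width $\Delta L=\lambda/(2\mathcal F)$ in mirror separation. Once the root-mean-square (rms) length fluctuation $\sigma$ exceeds this width, better mirrors no longer raise the time-averaged Purcell factor \cite{vanDam2018,Fontana2021}.

Vadia \textit{et al.} reached $\sigma=89$~pm at $6.5$~K with millimeter travel along three axes, and concluded that this supports a finesse of order $10^4$ \cite{Vadia2021}. Stiffer stages and better isolation have since brought $\sigma$ to about $15$~pm \cite{Fontana2021,Pallmann2023} and recently to $4.5$~pm \cite{Koester2026} and $4.2$~pm \cite{Roth2026}. The last value is the lowest that we know of for three-axis tuning without postselection. With the mirrors in contact, $0.8$~pm has been recorded during the quiet part of the cooling cycle \cite{Pallmann2023}.

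Optical remedies have received less attention. The closest is the diamond-like mode analyzed by van Dam \textit{et al.} \cite{vanDam2018} and used in Ref.~\cite{Koester2026}, where reflection at a membrane surface lowers the field in the gap. This recovers the vacuum field per unit of vibration sensitivity that an emitter has on a bare mirror, but does not exceed it. For gravitational-wave detectors, Khalili proposed an anti-resonant end-mirror cavity that hides the motion of its rear mirror \cite{Khalili2005,Gurkovsky2011}. Three-mirror layouts are also familiar from surface-emitting lasers \cite{McInerney2003}. The obstacle in a microcavity is that the moving mirror is the only curved one. Shielding the mode from its motion also weakens the transverse confinement, on which the Purcell factor depends.

In this work, we combine Khalili's idea with a resonance condition that keeps the full confinement. We find the resulting mode in closed form and show that it tolerates $S$ times larger vibrations than a conventional cavity with the same waist. We then derive an upper limit for arbitrary mirrors, which the design nearly attains. Finally, we evaluate the gain for measured noise levels. All results are analytical. We report no experiment and claim no reduction of the mechanical motion itself.

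\section{BURIED-MIRROR CRYO-CAVITY PLATFORM}\label{platform}
We keep the mechanics and the concave mirror of Ref.~\cite{Vadia2021}. The mirror has radius of curvature $R$ and sits at a distance $L+x$ from the sample, where $x$ is the fluctuating part. It defines Laguerre-Gauss modes $\ket p$, $p=0,1,\dots$, with waist $w$ on the sample. Their Rayleigh range and Gouy angle are \cite{Kogelnik1966}
\begin{equation}
z_R=\tfrac12kw^2=\tfrac12R\sin2\zeta,\qquad \sin^2\zeta=L/R,
\end{equation}
with $k=2\pi/\lambda$. One round trip through the gap multiplies $\ket p$ by
\begin{equation}
M_p=\rho\,e^{2ikx}\,e^{i(\vartheta-4p\zeta)} .
\label{Mp}
\end{equation}
Here $\vartheta$ is set by the piezo, and $\rho=e^{-2\mu}<1$ describes the transmission and loss of the concave mirror.

Our figure of merit is the enhancement $P(x)$ of the local density of states for an in-plane dipole on the axis, relative to vacuum. It is the Purcell factor of a narrow, weakly coupled emitter, and it sets the cooperativity otherwise. Vibrations are slow on optical time scales, so $x$ is treated as a parameter. For an emitter at an antinode on a lossless planar mirror, the fundamental mode gives
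\begin{equation}
P_{\rm conv}(x)=P_c\,\frac{1-\rho^2}{|1-\rho e^{2ikx}|^2},\qquad P_c=\frac{6}{kz_R}.
\label{conv}
\end{equation}
In the usual Gaussian-beam description, a homogeneous membrane can equal but not exceed this value (Appendix~\ref{sample}). We therefore take Eq.~\eqref{conv} as the reference.

We now cover the emitter with $N$ quarter-wave pairs of indices $n_L<n_H$. The sample stays laterally uniform, so it can be scanned as before. Let $\varphi(z)$ be its standing wave at normal incidence and at the design wavenumber $k_0$. This wave has antinodes at the surface, where $\varphi=1$, and at the emitter. We characterize it by
\begin{equation}
G=\varphi(z_e)^2=\Big(\frac{n_H}{n_L}\Big)^{2N},\qquad
\ell=\int\varphi^2dz=\frac{Gd}{2}.
\end{equation}
Thus $G$ is the intensity gain at the emitter depth $z_e$, and $d$ is the thickness of the mode in the sample. The latter is somewhat below $\lambda$ and hardly depends on $N$.

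Let $a$ and $b=Ma$ be the outgoing and returning waves at the surface, and let $\psi=a+b$. The field in the buried cavity is proportional to $\psi$. In the paraxial approximation, Appendix~\ref{sample} gives
\begin{align}
&a-b+(\alpha+iu)\psi=\delta,\qquad u=-\frac{\ell}{k}\nabla_\perp^2-\nu, \label{model}\\
&P=\frac{6\pi G}{k^2}\real\braket{\delta}{\psi}. \label{Pdef}
\end{align}
Here $\delta$ is the two-dimensional point source and $\alpha\ge0$ is the loss of the sample, including transmission through its lower mirror. The detuning is $\nu=\bar\epsilon\ell(k^2-k_0^2)/k$, with $\bar\epsilon$ the $\varphi^2$-weighted permittivity. Equations~\eqref{Mp}, \eqref{model} and \eqref{Pdef} define the model that we solve.

Diffraction in the buried cavity enters through the parameter $\beta=\ell/z_R$. It couples the Gaussian to only one other mode,
\begin{equation}
u\ket0=(\beta-\nu)\ket0+\beta\ket1 .
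\label{u0}
\end{equation}
We exploit this by choosing the working point
\begin{equation}
e^{i(\vartheta-4\zeta)}=-1,\qquad \nu=\beta+\cot2\zeta .
\label{wp}
\end{equation}
The first condition makes $\ket1$ resonant in the gap with a node on the sample. Light diffracted out of the Gaussian then builds up in the gap and cancels the diffraction, without contributing to $\psi$. For any $\beta$, the lossless system has the exact eigenmode
\begin{equation}
\psi=\ket0,\qquad 2a=(1+i\cot2\zeta)\ket0-i\beta\ket1 .
\label{mode}
\end{equation}
The power that reaches the moving mirror is proportional to $\|2a\|^2=D$, where $D=\beta^2+1/\sin^22\zeta$.

Our main result follows from this mode and is proved in Appendix~\ref{displacement}. \textit{For a lossless sample at the working point \eqref{wp}, and for every displacement $x$,}
\begin{equation}
P(x)\ \ge\ S\,P_{\rm conv}(x),\qquad S=\frac{G}{D}.
\label{main}
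\end{equation}
\textit{This holds regardless of any additional loss or mixing that the concave mirror causes among the modes other than $\ket0$ and $\ket1$.} Since the inequality is pointwise, it applies to any noise statistics, including the impulsive noise of a cryocooler. The half-confocal distance $L=R/2$ is the best choice, and there
\begin{equation}
S=\frac{z_R}{d}\,\frac{2\beta}{1+\beta^2}.
\label{S}
\end{equation}
Too few pairs ($\beta\ll1$) shield the mode poorly, while too many ($\beta\gg1$) require a strong gap field to confine it. At the broad optimum $\beta=1$ we have $S=z_R/d$ and $SP_c=6/(kd)$. The Rayleigh range in Eq.~\eqref{conv} is thus replaced by the much smaller length $d$.

With sample loss included, the resonant part of $P$ becomes
\begin{equation}
P_{\rm res}(x)=P_c\real\Big[\frac{\alpha}{G}+\frac{\mu-ikx}{S}\Big]^{-1},
\label{lossy}
\end{equation}
up to relative corrections of order $\alpha+\mu+k|x|$. This form requires that no further transverse mode is accidentally resonant. Appendix~\ref{displacement} states the condition precisely and gives the exact expression. Equation~\eqref{lossy} is the line shape of a conventional cavity with the same waist, with finesse $\mathcal F=\pi/[2(\alpha/G+\mu/S)]$ and with length fluctuations $x/S$. The stability criterion therefore relaxes to
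\begin{equation}
\sigma<S\,\frac{\lambda}{2\mathcal F}.
\end{equation}
The loss of the concave mirror is divided by $S$ as well. The ratio $\alpha/G$ is the loss referred to the intensity at the emitter, as for an uncovered mirror. A fraction $\alpha/(\alpha+D\mu)$ of the resonant emission goes into the sample, and the part transmitted by the lower mirror is a Gaussian beam.

It remains to ask whether a more elaborate mirror could do much better. Consider any passive linear sample and any passive linear mirror that exchange only propagating waves within an angle $\theta<90^\circ$ of the axis. Let $P_0$ be the enhancement with that mirror removed. In Appendix~\ref{sumrule} we derive, for vector fields and without the paraxial approximation,
\begin{equation}
\int_{-\infty}^{\infty}P(x)\sinc^2(kx\cos\theta)\,dx=\frac{\lambda P_0}{2\cos\theta},
\label{sum}
\end{equation}
where $\sinc t=(\sin t)/t$. The mirror can only redistribute the emission over $x$. Suppose that $x$ has a probability density bounded by $f_{\max}$ and that $|x|\le x_0<\lambda/2$. Since $P\ge0$, the average obeys
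\begin{equation}
\langle P\rangle\le\frac{\lambda f_{\max}P_0}{2\cos\theta\,\sinc^2(kx_0\cos\theta)} .
\label{ceiling}
\end{equation}
For sub-nanometer excursions the sinc factor equals one to within $10^{-4}$. In the paraxial model the factor $\cos\theta$ is absent, and our lossless sample has
\begin{equation}
P_0=\frac{3}{kd}\Big(\frac\pi2+\arctan\nu\Big).
\label{P0}
\end{equation}
As $\rho\to1$, Eq.~\eqref{main} gives $\langle P\rangle\ge SP_c\lambda f_{\max}/2$ for a continuous density peaked at $x=0$. The half-confocal design with $\beta=1$ therefore reaches the fraction $SP_c/P_0=8/(3\pi)=0.85$ of the limit. Since $P_0<3\pi/(kd)$, no other mirror shape, waist or detuning can improve on it by more than $\pi/2$ at the same $d$.

\section{APPLICATION: EMITTER-CAVITY COUPLING AT MEASURED NOISE LEVELS}
We take $\lambda=780$~nm and a Ta$_2$O$_5$/SiO$_2$ coating with the nominal indices $n_H=2.14$ and $n_L=1.48$ of Ref.~\cite{vanDam2018}. Table~\ref{tab} lists three half-confocal designs. The first uses the mirror radius of Ref.~\cite{Vadia2021}. With four pairs above the emitter, it has $G=19.1$, $d=0.655~\mu$m and $\ell=6.25~\mu$m. This gives $S=10.6$ and $SP_c/P_0=0.86$.

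\begin{table}[t]
\caption{Designs with $L=R/2$, evaluated from the closed formulas in the text. The noise levels are those measured in Refs.~\cite{Vadia2021} and \cite{Roth2026}. Each equivalent noise $\sigma/S$ refers to a conventional cavity of the same waist.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Mirror radius $R$ ($\mu$m) & 14 & 30 & 250\\
Pairs $N$ & 4 & 5 & 8\\
Waist $w$ ($\mu$m) & 1.32 & 1.93 & 5.57\\
$\beta$ & 0.89 & 0.88 & 0.98\\
Suppression $S$ & 10.6 & 22.4 & 186\\
$89~{\rm pm}/S$ (pm) & 8.4 & 4.0 & 0.48\\
$4.2~{\rm pm}/S$ (pm) & 0.40 & 0.19 & 0.023\\
$SP_c$ & 1.13 & 1.11 & 1.11\\
$L_{\rm eff}$ ($\mu$m) & 26 & 56 & 473\\
Tuning band (nm) & 5.6 & 2.6 & 0.28
\end{tabular}
\end{ruledtabular}
\end{table}

At $\sigma=89$~pm, the first design raises the finesse allowed by the stability criterion from $4.4\times10^3$ to $4.7\times10^4$. At $\sigma=4.2$~pm, its equivalent noise of $0.40$~pm is half the contact-mode record \cite{Pallmann2023}, with neither contact nor postselection. A conventional cavity would need a waist of $0.40~\mu$m, about $\lambda/2$, to reach the same vibration-limited Purcell factor.

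For Gaussian noise, the average of Eq.~\eqref{lossy} takes the standard form \cite{Fontana2021,Pallmann2023}
\begin{equation}
\langle P_{\rm res}\rangle=\frac{2\mathcal FP_c}{\pi}\sqrt\pi\,h\,e^{h^2}\erfc h,\quad
h=\frac{S\lambda}{4\sqrt2\,\mathcal F\sigma}.
\end{equation}
Take $\mathcal F=10^5$ and $w=1.32~\mu$m, for which the vibration-free value is $6770$. At $89$~pm, the buried mirror raises the average from $180$ to $1660$. At $4.2$~pm, it raises the average from $2820$ to $6520$, so that vibrations cost only $4\%$.

The same gain appears in the quantities relevant to strong coupling. The resonance shifts by $\delta\omega/\omega=-x/L_{\rm eff}$, and the squared coupling strength is proportional to $S/L_{\rm eff}$, with
\begin{equation}
L_{\rm eff}=L+S\bar\epsilon d .
\label{Leff}
\end{equation}
Compared with the uncovered mirror at the same gap, the first design has a $3.3$ times smaller frequency jitter and a $3.2$ times larger squared coupling. Larger mirror radii increase $S$ but leave $SP_c$ unchanged, so they do not raise the limit for a point emitter. They do benefit emitters that fill the mode, such as monolayer excitons, whose coupling does not depend on the waist. For these, the third design makes $89$~pm equivalent to $0.48$~pm.

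Spectral tuning is retained over a limited band. Each longitudinal order of the gap supplies one working point \eqref{wp}, with $\nu=(2\ell/R+\cos2\zeta)/\sin2\zeta$. Moving the mirror from $L=0.15R$ to $0.85R$ changes $\nu$ by $2$ and hence the wavelength by $\lambda/(\bar\epsilon k\ell)$. Over this band $SP_c\propto\sin2\zeta$ drops by at most $29\%$. For the first design the band is $5.6$~nm wide, compared with the $33$~nm scanned in Ref.~\cite{Vadia2021}. Near its center the working points are $0.15$~nm apart. Wavelengths in between are reached with a small piezo offset, whose effect is given in Appendix~\ref{displacement}.

The design also makes demands on fabrication. The emitters must be overcoated, as has been done for monolayer semiconductors \cite{Knopf2019}. The buried cavity must be uniform across the mode and resonant within the tuning band. The concave mirror must be spherical over the area of both $\ket0$ and $\ket1$. For $\beta=1$, the intensity on it is proportional to $t^2e^{-t}$ with $t=r^2/w^2$, so that a fraction $10^{-4}$ of the power falls outside a radius of $4.9~\mu$m in the first design. We have not modeled figure errors \cite{Benedikter2015} or nonparaxial terms, whose small parameter is $1/(kz_R)\le0.02$.

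\section{CONCLUSIONS}
We have shown that $\lambda/(2\mathcal F)$ is not a fundamental stability requirement for a scannable open cavity. A few Bragg pairs above the emitter, combined with a gap that is resonant for the first radial mode, divide the effect of length fluctuations by up to $z_R/d$ at unchanged waist. This factor multiplies any gain from isolation or feedback. For the quietest three-axis platform reported so far, it predicts an equivalent stability of $0.40$~pm with a micromirror of standard size.

The sum rule shows that little more can be gained from the concave mirror. Further optical progress requires a sample that is itself more emissive, near-field coupling, or a geometry in which light crosses more than one moving gap.

\appendix
\section{Mirror and sample details}\label{sample}
Going up or down from the emitter, the layers are $n_L,n_H,n_L,n_H,\dots$, each a quarter wave thick at $\lambda_0=2\pi/k_0$. The upper sequence ends after $N$ pairs at the surface $z=0$. Nodes and antinodes of $\varphi$ lie on alternate interfaces. Continuity of $\varphi'$ at each node lowers the squared amplitude by $\eta=(n_L/n_H)^2$, so $G=\eta^{-N}$. Summing over the layers gives
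\begin{equation}
d=\frac{\lambda_0}{4}\Big(\frac1{n_L}+\frac{\eta}{n_H}\Big)\frac{2-\eta^N}{1-\eta},\quad
\bar\epsilon=\frac{n_L+\eta n_H}{1/n_L+\eta/n_H}.
\end{equation}
For our coating, $\eta=0.478$ and $\bar\epsilon=2.78$. A host membrane that is a whole number of half waves thick can be inserted at the emitter plane, and adds its thickness to $d$.

We use the time dependence $e^{-i\omega t}$ and write the permittivity as $\epsilon+i\epsilon''$. For transverse wavenumber $q$, let $\varphi_q$ be the downward-decaying solution of $\varphi_q''+[k^2(\epsilon+i\epsilon'')-q^2]\varphi_q=0$ with $\varphi_q(0)=1$. The Wronskian of $\varphi$ and $\varphi_q$, together with $\varphi'(0)=0$, yields
\begin{align}
\varphi_q'(0)&=\int\big[q^2-(k^2-k_0^2)\epsilon-ik^2\epsilon''\big]\varphi\varphi_q\,dz\nonumber\\
&\simeq k(u-i\alpha).
\end{align}
Here $u=\ell q^2/k-\nu$ and $\alpha=k\int\epsilon''\varphi^2dz$. The leakage of a finite lower mirror adds to $\alpha$.

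The last step is the paraxial approximation for the stack. To see its accuracy, let $\chi$ be the second solution, with unit Wronskian and with nodes at the surface and at the emitter. The first-order change $\varphi_q-\varphi$ is of order $q^2[\chi\int_{-\infty}^z\varphi^2+\varphi\int_z^0\varphi\chi]$. Since $|\varphi\chi|\le1/(2k_0)$ in every layer, the neglected terms in $\varphi_q'(0)$ and $\varphi_q(z_e)$ are of relative order $Nq^2/k^2$.

This treatment applies to TE waves. For TM waves, the tangential fields obey $E'=(1-q^2/k^2\epsilon)H$ and $H'=-k^2\epsilon E$, with $H$ suitably scaled. Integrating $(\varphi H-\varphi'E)'$ gives the same result with $\ell$ replaced by $\int\varphi'^2/(k_0^2\epsilon)\,dz$. The two integrals agree in each quarter-wave layer. A scalar model thus covers both polarizations at this order, in line with the known absence of TE-TM splitting at the stop-band center \cite{Panzarini1999}.

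Now let $(\nabla^2+k^2\epsilon)E=-\delta(\mathbf r)\delta(z-z_e)$, so that $P=(6\pi/k)\imag E(\mathbf 0,z_e)$ \cite{Novotny2012}. Green's identity gives
\begin{equation}
E'(0)=\varphi_q'(0)E(0)-\varphi_q(z_e).
\end{equation}
In the gap, $E(0)=a+b$ and $E'(0)=ik(a-b)$. At the emitter, $E=\varphi_q(z_e)E(0)$ plus a nonresonant term that does not depend on the concave mirror, which we omit. Measuring the fields in units of $i\varphi(z_e)/k$ gives Eqs.~\eqref{model} and \eqref{Pdef}. Taking the real part of the product of Eq.~\eqref{model} with $\psi$ gives the energy balance
\begin{equation}
P=\frac{6\pi G}{k^2}\big(\|a\|^2-\|b\|^2+\alpha\|\psi\|^2\big).
\label{balance}
\end{equation}

Equation~\eqref{conv} is the $\ket0$ contribution for $G=1$ and $\alpha=u=0$. In a homogeneous membrane of index $n\ge1$ on a lossless mirror, $|E|^2+|E'|^2/(nk)^2$ is constant. At the surface it is at most $|E|^2+|E'|^2/k^2=4|a|^2$. Hence $|E|^2\le4|a|^2$ at the emitter, which is the value on a bare mirror. The diamond-like mode attains equality.

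\section{Displacement analysis of the coupled cavity}\label{displacement}
On the sample, $\ket p=\sqrt{2/\pi w^2}\,L_p(2r^2/w^2)e^{-r^2/w^2}$, so that $\braket{p}{\delta}=\sqrt{2/\pi w^2}$ for all $p$. These functions are eigenfunctions of $-\nabla_\perp^2+4r^2/w^4$ with eigenvalues $4(2p+1)/w^2$. The Laguerre recurrence then gives
\begin{equation}
u\ket p=[(2p+1)\beta-\nu]\ket p+\beta(p+1)\ket{p+1}+\beta p\ket{p-1}.
\end{equation}
We set $c=\cot2\zeta$, $\xi=\mu-ikx$ and $M=e^{-2\xi}\tilde M$. At the working point,
\begin{equation}
\tilde M\ket0=-e^{4i\zeta}\ket0,\qquad \tilde M\ket1=-\ket1 .
\end{equation}
Beyond this we assume only that $\|\tilde M\|\le1$.

\textit{Lossless sample.} For $\alpha=0$, Eq.~\eqref{model} reads $a=e+\hat rb$. Here $e=(1+iu)^{-1}\delta$ is the direct emission, and $\hat r=(1-iu)/(1+iu)$ is the unitary reflection of the sample. Define
\begin{equation}
v=(1-iu)\ket0=(1+ic)\ket0-i\beta\ket1,\qquad \|v\|^2=D .
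\end{equation}
Since $-e^{4i\zeta}(1+ic)=1-ic$, we have $\tilde Mv=(1+iu)\ket0$. The round-trip operator $U=\hat r\tilde M$ therefore satisfies $Uv=v$, which proves Eq.~\eqref{mode}. As $\|U\|\le1$,
\begin{equation}
\|U^\dagger v-v\|^2=\|U^\dagger v\|^2-\|v\|^2\le0,
\end{equation}
so that $U^\dagger v=v$ too. Projecting $a=e+e^{-2\xi}Ua$ onto $v$ yields
\begin{equation}
\braket va=\frac{\braket ve}{1-\rho e^{2ikx}},\qquad \braket ve=\braket0\delta .
\end{equation}
Moreover,
\begin{equation}
\|a\|^2-\|b\|^2\ge(1-\rho^2)\|a\|^2\ge(1-\rho^2)\frac{|\braket va|^2}{D}.
\end{equation}
Inserting this into Eq.~\eqref{balance} and using $12/(kw)^2=P_c$ proves Eq.~\eqref{main}.

\textit{Lossy sample.} With $Y=(1-M)/(1+M)$, Eq.~\eqref{model} becomes $Z\psi=\delta$, where $Z=\alpha+Y+iu$. Because their eigenvalues have unit modulus, $\tilde M$ does not mix $\ket0$ or $\ket1$ with other modes. Writing $y=\tanh\xi$, we find
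\begin{equation}
Y_1=\frac1y,\qquad Y_0=ic+\frac{(1+c^2)y}{1+icy}.
\end{equation}
Let $Z'$ and $\delta'$ be the restrictions of $Z$ and $\delta$ to the remaining modes. These modes enter only through the two numbers
\begin{equation}
A=\bra2Z'^{-1}\ket2,\qquad B=\bra2Z'^{-1}\ket{\delta'}/\braket0\delta .
\end{equation}
With $\psi_p=\braket p\psi/\braket0\delta$, we have $\psi_2=B-2i\beta A\psi_1$. The rows $p=1$ and $p=0$ then give, exactly,
\begin{align}
\psi_1&=y\,\frac{1-2i\beta B-i\beta\psi_0}{1+yW},\\
\psi_0&=\frac{1-i\beta y(1-2i\beta B)/(1+yW)}
{\alpha-i\,\delta\nu+\dfrac{(1+c^2)y}{1+icy}+\dfrac{\beta^2y}{1+yW}} ,
\label{exact}
\end{align}
where $W=\alpha+i(3\beta-\nu)+4\beta^2A$ and $\delta\nu=\nu-\beta-c$. The working point has $\delta\nu=0$.

The condition that no further mode is resonant means that $A$ and $B$ are of order one. In that case, and for $c$ of order one, the denominator of Eq.~\eqref{exact} is $\alpha+D\xi+O(|\xi|^2)$. Since $|\alpha+D\xi|\ge D|\xi|$, it follows that
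\begin{equation}
\psi_0=\frac{1+O(|\xi|)}{\alpha+D\xi}.
\end{equation}
By Eq.~\eqref{balance}, all modes contribute nonnegatively to $P$. The first two contribute
\begin{equation}
P_{\rm res}=P_cG\sum_{p=0,1}(\alpha+\real Y_p)|\psi_p|^2 .
\end{equation}
Now $\real y=\mu[1+O(|\xi|)]$, $\real Y_0=(1+c^2)\real y/|1+icy|^2$ and $\real Y_1=\real y/|y|^2$. Therefore
\begin{equation}
P_{\rm res}=P_cG\,\frac{\alpha+D\mu}{|\alpha+D\xi|^2}\,[1+O(\alpha+|\xi|)],
\end{equation}
which is Eq.~\eqref{lossy}. For $\sigma=89$~pm, the expansion parameter is $k\sigma=7\times10^{-4}$.

We check the condition on $A$ and $B$ in two opposite cases. For an unbounded half-confocal mirror at $\xi=0$, the modes $\ket1$ and $\ket3$ both have nodes on the sample. This isolates $\ket2$ and gives $A=B=1/(\alpha+4i\beta)$. For a mirror that returns none of the remaining modes, $Z'$ is the restriction of $Z_f=1+\alpha+iu$. Then $g=Z'^{-1}\ket2$ has norm at most one, so $|A|\le1$. Furthermore, $Z_fg=\ket2+2i\beta A\ket1$ and, as $Z'$ is symmetric, $B=\braket\delta g/\braket0\delta$. Using $\|Z_f^{-1}\delta\|^2\le k/(4\ell)$ and the Cauchy-Schwarz inequality, we obtain
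\begin{equation}
|B|^2\le\frac{\pi(1+4\beta^2)}{4\beta}.
\end{equation}
Thus $|B|<2$ for all designs of Table~\ref{tab}, at every $x$.

\textit{Detuning.} A change $\delta k$ replaces $kx$ by $kx+L\,\delta k$ and produces $\delta\nu=2\bar\epsilon\ell\,\delta k$. To first order, Eq.~\eqref{exact} is then resonant when $D(kx+L\,\delta k)+\delta\nu=0$. With $2\ell/D=Sd$, this gives Eq.~\eqref{Leff}. The product of peak height and linewidth, which fixes the squared coupling, is proportional to $P_cS/L_{\rm eff}$.

A wavelength between two working points is reached with the offset $kx\simeq-\delta\nu/D$. For the first design this is at most about $0.04$. The real part of the denominator in Eq.~\eqref{exact} then contains the extra loss $\beta^2|y|^2\real W/|1+yW|^2$. Apart from a small multiple of $\alpha$, this term arises from the loss of the higher modes at the concave mirror.

\section{Sum rule for the mirror displacement}\label{sumrule}
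Sum rules for the density of states in frequency are well known \cite{Barnett1996,Shim2019}, as is the use of band-limited majorants to bound concentration \cite{Donoho1992}. We apply these ideas to the mirror position.

Consider a reference plane in the gap, and flux-normalized plane waves of both polarizations within the angle $\theta$ of the axis. Their axial wavenumbers define an operator $K\ge\kappa$, where $\kappa=k\cos\theta$. The sample has a reflection operator $\hat r$ with $\|\hat r\|\le1$, and the dipole emits a wave $e$ into this space. The mirror has a reflection operator $M$ with $\|M\|<1$, as any real mirror has some loss. Displacing it gives
\begin{equation}
M(x)=e^{iKx}Me^{iKx}.
\end{equation}
This operator is passive for every real $x$, and we use it to define $P(x)$ on the whole real line. Energy balance then ensures $P(x)\ge0$.

The field that a returning wave produces at the dipole is a linear functional $\bra{\tilde e}$ of that wave. It is bounded by reciprocity, since the emitted power is finite. Summing over round trips gives $P(x)=P_0+\real\Phi(x)$, with
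\begin{equation}
\Phi(x)=\sum_{j\ge0}\bra{\tilde e}M(x)[\hat rM(x)]^j\ket e .
\end{equation}
For $\imag x\ge0$, we have $\|M(x)\|\le\|M\|e^{-2\kappa\imag x}$. The series therefore converges uniformly. Its sum is analytic in the upper half plane, continuous up to the real axis, and obeys $|\Phi(x)|\le Ce^{-2\kappa\imag x}$ for some constant $C$.

Since $|\sin\kappa x|^2\le e^{2\kappa\imag x}$, the function $\Phi(x)\sinc^2(\kappa x)$ decays as $|x|^{-2}$ throughout the upper half plane. Its integral along the real axis vanishes by Cauchy's theorem. Together with $\int\sinc^2(\kappa x)\,dx=\pi/\kappa$, this proves Eq.~\eqref{sum}. The probability density of $x$ is at most $f_{\max}\sinc^2(\kappa x)/\sinc^2(\kappa x_0)$. Multiplying by $P\ge0$ and integrating gives Eq.~\eqref{ceiling}.

In the paraxial model, the same argument applies with $K=\kappa=k$. For $\alpha=0$, Eq.~\eqref{balance} with $b=0$ gives
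\begin{equation}
P_0=\frac{6\pi G}{k^2}\int\frac{d^2q}{(2\pi)^2}\,\frac1{1+(\ell q^2/k-\nu)^2},
\end{equation}
which evaluates to Eq.~\eqref{P0}. The limit is sharp within this model. The idealized mirror $M=\rho\,\hat r^\dagger$ yields Eq.~\eqref{conv} with $P_c$ replaced by $P_0$, and its average tends to $\lambda f_{\max}P_0/2$ as $\rho\to1$.

\end{document}
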